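# Uniqueness of the alternating Heisenberg chain and the magnetic structure of CsV₂O₅

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-gapped vanadate CsV₂O₅ is described as a spin-½ alternating Heisenberg chain. It is commonly held that the susceptibility can confirm such a model but cannot single it out. We prove that the exact susceptibility does single it out among all Heisenberg antiferromagnets with equivalent sites, in any dimension, frustrated or not, and with unknown $g$ factor. Four high-temperature coefficients bound the interchain exchange from both sides without reference to a lattice. For bipartite antiferromagnets we also prove that the isolated-dimer formula is a sharp lower bound at every temperature. Consequences for the models proposed for CsV₂O₅ are discussed.

## I. Introduction

Isolated dimers, alternating chains and two-leg ladders all have an activated susceptibility $\chi(T)$ with a broad maximum, and they are easily mistaken for one another. The best known case is (VO)₂P₂O₇. Its susceptibility was fitted equally well by a chain and by a ladder before neutron scattering decided the matter [1].

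The layered vanadate CsV₂O₅ has a similar history. Isobe and Ueda fitted its susceptibility with isolated dimers [2], and electron spin resonance has been interpreted in the same picture [3]. Valentí and Saha-Dasgupta derived from the band structure an alternating chain with weaker interchain couplings [4]. They found that alternation ratios from 0 to 0.25 all fit the data, and concluded that such an analysis cannot establish a unique model. Johnston *et al.* had stressed the same point [5]. Saúl and Radtke later also obtained alternating chains, but with the strongest exchange between the structural dimers [6].

Little is known rigorously about this inverse problem. Schmidt and Luban found continuous families of spin-½ triangles and tetrahedra with identical thermodynamics, so uniqueness can fail even for exact data [7]. High-temperature series are available for arbitrary exchange patterns [8,9] and are used to extract the parameters of an assumed geometry [10]. The uniqueness theorems known to us for an unknown geometry need spatially resolved correlations [11], whereas $\chi$ probes only zero wave vector.

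Here we leave the geometry free and obtain three results:

(i) The susceptibility determines the alternating chain among all antiferromagnets with equivalent sites. The specific heat removes the assumption of equivalence. Alternatively, the magnetization curves remove the assumption on the signs.

(ii) The deviation from the chain susceptibility bounds the sum of all further couplings, and the identification is stable under errors in $\chi$.

(iii) For bipartite antiferromagnets, one value of $\chi$ at any temperature, together with the Curie–Weiss constants, bounds the total interdimer exchange.

All results are analytical. We report no new band-structure calculation or measurement.

## II. Exchange Network

By a *network* we mean a spin-½ model
$$H=\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j$$
with periodic, finite-range couplings in any dimension. It need not be connected, so arrays of finite clusters are included. We use periodic boxes of $N$ spins, let $N\to\infty$, and set $k_B=1$ and $\beta=1/T$. With $M=\sum_i\sigma_i^z$, define
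$$F(\beta,h)=\frac1N\ln\operatorname{Tr}e^{-\beta H+hM},\qquad u=\partial_h^2F|_{h=0}=\frac{\langle M^2\rangle}{N}.$$
Then $\chi=Cu/T$, where the Curie constant $C\propto g^2$ is treated as unknown. The magnetic specific heat per spin is $\beta^2\partial_\beta^2F(\beta,0)$. We write
$$\frac1u=1+\sum_{n\ge1}d_n\beta^n,\qquad F(\beta,0)=\ln2+\sum_{n\ge2}f_n\beta^n .$$

At a site $i$, let $p_k=\sum_jJ_{ij}^k$ and $\Lambda=p_1$, and let $e_k$ be the elementary symmetric polynomials of the couplings at $i$. Newton's identities read
$$p_2=\Lambda^2-2e_2,\quad p_3=\Lambda^3-3\Lambda e_2+3e_3,\quad p_4=\Lambda^4-4\Lambda^2e_2+2e_2^2+4\Lambda e_3-4e_4. \tag{1}$$
We also need three sums over closed paths through $i$, whose bonds are denoted $a,b,c,d$:
$$t=\sum_{\rm triangles}abc,\qquad r=\sum_{\rm triangles}abc\,(a+b+c),\qquad q=\sum_{\text{4-cycles}}abcd .$$
A bar denotes a site average.

The sites are *equivalent* if the symmetries of the coupling pattern act transitively on them. The local quantities are then constant, and $\Lambda/4$ is the magnitude of the Weiss temperature of an antiferromagnet. CsV₂O₅ has a single crystallographic V⁴⁺ site, so its spins are equivalent. The superexchange couplings derived from the hoppings of Ref. [4] are all antiferromagnetic.

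We denote by $\mathcal A(x,y)$ the infinite chain with alternating couplings $x\ge y\ge0$, where $x>0$. It includes isolated dimers and the uniform chain.

## III. High-Temperature Series

Three facts about the series are needed.

**(i) Convergence.** Let $\hat\Lambda=\max_i\sum_j|J_{ij}|$. Then $F$ is analytic for $|\beta|\hat\Lambda<1/16$ and $|\operatorname{Im}h|<1/2$, and
$$|u|\le9\qquad\text{for }|\beta|\hat\Lambda<1/16. \tag{2}$$

This follows from the standard cluster expansion. Expand $e^{-\beta H}$ and group the terms by the set of bonds used. The partition function divided by $(2\cosh h)^N$ becomes a hard-core gas of connected bond sets $\gamma$. If $\gamma$ has $n(\gamma)\le|\gamma|+1$ sites, its weight obeys
$$|w(\gamma)|\le(\cos\tfrac12)^{-n(\gamma)}\prod_{e\in\gamma}v_e,\qquad v_e=e^{|\beta J_e|}-1 .$$
We have $e/\cos\frac12<3.1$ and $3.1\sum_{e\ni i}v_e\le0.2$. Explore $\gamma$ as a tree rooted at $i$. Since $e^{0.2\times1.3}<1.3$, induction on the depth bounds $\sum_{\gamma\ni i}\prod_e(3.1v_e)$ by $1.3-1$. Hence
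$$\sum_{\gamma\ni i}|w(\gamma)|e^{n(\gamma)}\le0.93 .$$
The Kotecký–Preiss criterion [12] requires this sum to be at most 1. It gives analyticity and $|F-\ln2\cosh h|\le1$, uniformly in $N$. Cauchy's estimate in $h$ yields Eq. (2).

**(ii) Coefficients to fourth order.** These are contained in the general series of Ref. [9]. We derive a compact form with the Legendre transform of Plefka and of Georges and Yedidia [13].

Introduce local fields $h_i$ and magnetizations $\mu_i=\langle\sigma^z_i\rangle$. Expand $\Gamma(\mu)=\sum_ih_i\mu_i-\ln Z$ in the variables $K_{ij}=\beta J_{ij}$. Each monomial is a multigraph, and disconnected multigraphs do not contribute because $\Gamma$ is additive.

Suppose a bond $ij$ occurs once and its removal disconnects the multigraph. Set all couplings outside the multigraph to zero. At $K_{ij}=0$ the two sides are independent, so
$$\partial\Gamma/\partial K_{ij}=\langle\mathbf S_i\cdot\mathbf S_j\rangle=\mu_i\mu_j/4 .$$
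This does not depend on the other couplings. Beyond first order, therefore, only bridgeless multigraphs contribute:

- at second order, the double bond;
- at third order, the triple bond and the triangle;
- at fourth order, the quadruple bond, two adjacent double bonds, the 4-cycle, and the triangle with one side doubled.

Let $G$ be the Hessian of $\Gamma$ at $\mu=0$, let $\mathbf 1$ be the all-ones vector, and put $\kappa=\mathbf 1^TG\mathbf 1/N$. At orders two, three and four, the coefficients of $\kappa$ and of $F(\beta,0)=-\Gamma(0)/N$ are universal linear combinations of the averages of $\{p_2\}$, $\{p_3,t\}$ and $\{p_4,\,p_2^2-p_4,\,q,\,r\}$ respectively.

Since $G^{-1}$ is the correlation matrix, $u=\mathbf 1^TG^{-1}\mathbf 1/N$. Write $G\mathbf 1=\kappa\mathbf 1+\mathbf v$, and let $G_\perp=I+O(\beta)$ be the compression of $G$ to $\mathbf 1^\perp$. The Schur complement formula gives
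$$1/u=\kappa-N^{-1}\mathbf v^TG_\perp^{-1}\mathbf v. \tag{3}$$

For equivalent sites $\mathbf v=0$, so the universal constants are fixed by the four clusters below. They have unit couplings, and $z=e^\beta$. Each denominator is the partition function up to a factor that does not affect $f_2,f_3,f_4$.

| cluster | $p_k;\ t,r,q$ | $u$ | $d_1,\dots,d_4$ | $f_2,f_3,f_4$ |
|---|---|---|---|---|
| dimer | $1;\ 0,0,0$ | $\frac{4}{3+z}$ | $\frac14,\frac18,\frac1{24},\frac1{96}$ | $\frac3{64},\frac1{128},-\frac1{2048}$ |
| triangle | $2;\ 1,3,0$ | $\frac{5+z^{3/2}}{3+3z^{3/2}}$ | $\frac12,\frac14,\frac1{32},-\frac1{32}$ | $\frac3{32},0,-\frac9{1024}$ |
| square | $2;\ 0,0,1$ | $\frac{10+4z+2z^2}{5+7z+3z^2+z^3}$ | $\frac12,\frac14,\frac1{12},\frac1{48}$ | $\frac3{32},\frac1{64},-\frac1{512}$ |
| tetrahedron | $3;\ 3,9,3$ | $\frac{10+6z^2}{5+9z^2+2z^3}$ | $\frac34,\frac38,-\frac1{32},-\frac{11}{128}$ | $\frac9{64},-\frac3{128},-\frac{33}{2048}$ |

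The resulting linear systems have unique solutions. For every network,
$$\kappa=1+\frac\beta4\bar\Lambda+\frac{\beta^2}8\bar p_2+\frac{\beta^3}{96}(4\bar p_3-5\bar t)+\frac{\beta^4}{768}\big(13\bar p_4-5\overline{p_2^2}+10\bar q-10\bar r\big)+\dots \tag{4}$$
$$F(\beta,0)=\ln2+\frac{3\beta^2}{64}\bar p_2+\frac{\beta^3}{128}(\bar p_3-2\bar t)+\frac{\beta^4}{6144}\big(9\bar p_4-12\overline{p_2^2}+18\bar q-8\bar r\big)+\dots \tag{5}$$
Without triangles, Eq. (4) reproduces $d_1,d_2,d_3$ of Ref. [8]. Equation (5) agrees with Eqs. (27)–(29) of Ref. [9].

The $i$th component of $G\mathbf 1$ is $1+\beta\Lambda/4+\beta^2p_2/8+O(\beta^3)$, with the local values at $i$. Equation (3) therefore gives
$$\frac1u-\kappa=\begin{cases}-\beta^2\operatorname{Var}(\Lambda)/16+O(\beta^3)&\text{in general},\\[2pt]-\beta^4\operatorname{Var}(p_2)/64+O(\beta^5)&\text{if $\Lambda$ is constant.}\end{cases} \tag{6}$$

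**(iii) Rings.** A ring of $L\ge3$ sites and the infinite chain with the same alternating or uniform couplings satisfy
$$u_{\rm ring}-u_{\rm chain}=-\tfrac{10}3\,(-\beta/4)^L\prod_{e\in\rm ring}J_e+O(\beta^{L+1}). \tag{7}$$

Indeed, through order $L$ the two expansions of $F$ differ in one term only. The ring has one closed path of $L$ distinct bonds, where the chain has $L$ open ones. Put $\mu=\tanh h$. On a single site, $\langle\sigma^a\sigma^b\rangle=\delta_{ab}+i\mu\epsilon_{abz}$. An ordered product of the operators $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ along an open path thus has expectation $\mu^2$. Around the ring the expectation is
$$1+\prod_i(1+s_i\mu)+\prod_i(1-s_i\mu),$$
where $s_i=\pm1$ records which of the two bonds at $i$ comes first. Averaged over orderings, $s_is_j$ is $-1/3$ for neighbors and zero otherwise. The ring thus gives $3-\frac23L\mu^2+O(\mu^4)$.

Taking the logarithm adds products of at least two open paths, which are $O(\mu^4)$. The coefficients of $\mu^2$ per site therefore differ by $-\frac23-1$. Two derivatives in $h$ give Eq. (7).

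## IV. Microscopic Model (Uniqueness)

**Theorem 1.** *Compare a network with $\mathcal A(x,y)$ on any temperature interval above $16\max(\hat\Lambda,x+y)$, allowing different $g$ factors. Suppose that one of the following holds.*

*(a) The sites are equivalent, all $J_{ij}\ge0$, and the susceptibilities agree.*

*(b) The sites are equivalent, there are no triangles, $q\ge0$, and the susceptibilities agree. The couplings may have either sign.*

*(c) All $J_{ij}\ge0$, and the susceptibilities and the specific heats per spin agree. The sites need not be equivalent.*

*(d) The sites are equivalent, and the magnetizations per spin agree at all fields. The couplings are arbitrary.*

*Then the Curie constants agree, and the network consists of disjoint copies of $\mathcal A(x,y)$.*

For a triangle-free antiferromagnet with equivalent sites, the coefficient $d_3$ of Ref. [8] already gives $e_3$ through Eq. (1). The difficulty in (a) is that triangles enter $d_3$ with the opposite sign and can hide additional bonds. We first show that the fourth order always exposes them.

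From the susceptibility of a network with equivalent sites we obtain $\Lambda=4d_1$ and $e_2=8d_1^2-4d_2$. We then form
$$D_3=96d_3-4\Lambda^3+12\Lambda e_2,\qquad D_4=768d_4-8\Lambda^4+32\Lambda^2e_2-6e_2^2,$$
and $\Omega=D_4-2\Lambda D_3$. Equations (1) and (4) give
$$D_3=12e_3-5t,\qquad D_4=52(\Lambda e_3-e_4)+10(q-r), \tag{8}$$
$$\Omega=28\Lambda e_3-52e_4+10q+10(\Lambda t-r). \tag{9}$$
All three vanish for every $\mathcal A(x,y)$.

For an antiferromagnet, let $J\ge J'$ be the two largest couplings at a site. We call $\lambda=\Lambda-J$ the interdimer exchange and $j=\Lambda-J-J'$ the residual exchange. The latter includes all interchain and further-neighbor bonds.

**Theorem 2.** *For an antiferromagnet with equivalent sites and $J>\Lambda/2$,*
$$\Omega\ \ge\ \tfrac{58}3\,\Lambda e_3+10q. \tag{10}$$
*If also $e_2>0$, then*
$$\frac{D_3}{12e_2}\ \le\ j\ \le\ \frac{\Omega}{6\Lambda e_2}. \tag{11}$$
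*The hypothesis $J>\Lambda/2$ holds whenever $d_2>d_1^2$.*

*Proof.* The last statement follows from $p_2\le J\Lambda$.

Since $J>\Lambda/2$, each site has exactly one bond of strength $J$, and a triangle contains at most one such bond. If it contains one, its other two sides meet at a site and sum to at most $\lambda$. If it contains none, any two of its sides sum to at most $\lambda$, so all three sum to at most $3\lambda/2$. In both cases $a+b+c\le\Lambda$. Hence $r\le\Lambda t$.

Let $e_k'$ refer to the couplings at a site other than $J$, so that $e_k=Je'_{k-1}+e'_k$. Positivity gives $(k+1)e'_{k+1}\le\lambda e'_k$. Therefore $e_4\le\lambda e_3/3\le\Lambda e_3/6$, and Eq. (9) gives Eq. (10).

Every triple of couplings contains a residual one, so $e_3\le je_2$. With $D_3\le12e_3$ this is the lower bound in Eq. (11).

For the upper bound, note that $2e_2'\ge\lambda^2-J'\lambda=\lambda j$ and $j\le J$. Thus
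$$je_2=J\lambda j+je_2'\le3Je_2'\le3e_3 ,$$
and Eq. (10) gives $\Omega\ge\frac{58}9\Lambda e_2j$. ∎

If the residual bonds join different infinite chains, every closed path uses at least two of them. Then $D_3=12e_2j+O(j^2)$ and $\Omega=28\Lambda e_2j+O(j^2)$. For weak interchain exchange the lower bound is thus asymptotically exact, and the upper bound is too large by a factor below five.

*Proof of Theorem 1.* By analyticity, the data agree to all orders in $\beta$. In (a)–(c) the leading order fixes $C$. In (d) the saturation moment fixes $g$, and the low-field limit gives $\chi$. In every case all the $d_n$ agree.

It suffices to show that the nonzero couplings at every site are those of $\mathcal A(x,y)$. Each component is then a copy of $\mathcal A(x,y)$ or a finite ring, where isolated dimers are counted as $\mathcal A(x,0)$. If rings were present, the shortest ones would have positive density and would change $u$ by Eq. (7).

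For equivalent sites, $d_1$ and $d_2$ give $\Lambda=x+y$ and $e_2=xy$, and also $D_3=D_4=0$. In (a), (b) and (d) we therefore only have to show that a site has at most two nonzero couplings.

*(a)* We have $J\ge p_2/\Lambda\ge\Lambda/2$. If $J=\Lambda/2$, equality in $p_2\le J\Lambda$ forces all nonzero couplings to equal $J$, so there are two. If $J>\Lambda/2$, Eq. (10) with $\Omega=0$ gives $e_3=0$, so there are at most two.

*(b)* Equation (8) gives $e_3=0$ and $52e_4=10q\ge0$. The polynomial $P(s)=\prod_k(1+J_{ik}s)=\sum_ke_ks^k$ and its nonconstant derivatives have only real zeros. A nonconstant polynomial $Q$ with real zeros $s_k\ne0$ satisfies Laguerre's inequality
$$Q'(0)^2-Q(0)Q''(0)=Q(0)^2\sum_ks_k^{-2}>0 .$$
If $y>0$ and $\deg P\ge3$, take $Q=P''$. This gives $3e_3^2>4e_2e_4$, so $e_4<0$, a contradiction. If $y=0$ and $\deg P\ge2$, take $Q=P'$. This gives $2e_2^2>3\Lambda e_3$, which contradicts $e_2=e_3=0$.

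*(c)* The coefficients $d_1$ and $f_2$ fix $\bar\Lambda$ and $\bar p_2$. By Eq. (6), $d_2$ then gives $\operatorname{Var}(\Lambda)=0$. Hence $\Lambda=x+y$ at every site and $\bar e_2=xy$.

The coefficients $d_3$ and $f_3$ fix the independent combinations $4\bar p_3-5\bar t$ and $\bar p_3-2\bar t$. Thus $\bar t=0$ and, by Eq. (1), $\bar e_3=0$. Both quantities are nonnegative at each site. So there are no triangles, and every site has at most two couplings.

Put $V=\operatorname{Var}(e_2)$. Then $\bar p_4$ and $\overline{p_2^2}$ exceed their chain values by $2V$ and $4V$. By Eqs. (4)–(6), agreement of $d_4$ and $f_4$ means
$$-42V+10\bar q=0,\qquad-30V+18\bar q=0 .$$
Hence $V=0$, and the couplings at every site are $x$ and $y$.

*(d)* For $n\ge1$ the coefficient of $\beta^n$ in $F$ is a polynomial in $\mu=\tanh h$. The magnetization determines it up to a constant. The polarized and one-magnon states give, order by order in $\beta$,
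$$F=h-\frac{\beta\Lambda}8+\frac{e^{-2h}}N\operatorname{Tr}e^{\beta(\Lambda-\mathsf J)/2}+O(e^{-4h}),$$
where $\mathsf J$ is the matrix $(J_{ij})$. This fixes the constants, and with them all $f_n$. It also fixes the moments
$$N^{-1}\operatorname{Tr}\mathsf J^3=2t,\qquad N^{-1}\operatorname{Tr}\mathsf J^4=2p_2^2-p_4+2q .$$
The third moment gives $t=0$, so $D_3=0$ gives $e_3=0$. With $\delta=p_4-x^4-y^4$, the fourth moment, $d_4$ and $f_4$ give
$$2q=\delta,\qquad13\delta+10q-10r=0,\qquad9\delta+18q-8r=0 .$$
Therefore $\delta=0$ and $e_4=0$. The argument with Laguerre's inequality in (b) now applies. ∎

**Stability.** Fix $x>y>0$ and $T_0>0$, and let $\chi^\circ=C^\circ u^\circ/T$ be the susceptibility of $\mathcal A(x,y)$. Suppose an antiferromagnet with equivalent sites has $|\chi/\chi^\circ-1|\le\varepsilon$ for all $T\ge T_0$. Then, as $\varepsilon\to0$,
$$|J-x|,\quad|J'-y|,\quad j,\quad q\ =\ O\!\big(\varepsilon\ln^8(1/\varepsilon)\big). \tag{12}$$
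The constants depend only on $x$, $y$ and $T_0$, and not on the dimension, range or coordination of the network.

To prove this, let $T\to\infty$ to get $|C/C^\circ-1|\le\varepsilon$. Then $u/u^\circ=1+O(\varepsilon)$ for $T\ge T_0$. By Eq. (2), $u=1-\beta\Lambda/4+O(\beta^2\Lambda^2)$ with an absolute constant. So there is an absolute $\eta>0$ such that $u\le1-\eta/8$ at $\beta=\eta/\Lambda$. Since $u^\circ\to1$ as $\beta\to0$, this bounds $\Lambda$ once $\varepsilon$ is small.

Thus $u-u^\circ$ is bounded on a fixed disc $|\beta|\le R$ and is $O(\varepsilon)$ on $[0,b]$, where $b=\min(R/2,1/T_0)$. Its Taylor polynomial $\Pi$ of degree $n=\lceil\log_2(1/\varepsilon)\rceil$ is also $O(\varepsilon)$ on $[0,b]$. Markov's inequality on this interval states that $\max|\Pi'|\le(2n^2/b)\max|\Pi|$. Applying it up to four times shows that $d_1,\dots,d_4$ are within $O(\varepsilon n^8)$ of the chain values. Theorem 2 then bounds $j$ and $q$. Finally, $J+J'=\Lambda-j$ and $J^2+J'^2=p_2+O(j^2)$ fix $J$ and $J'$ to the same accuracy, because $x\ne y$.

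**Limits of the test.** There are two points to note.

(i) Three coefficients are not enough. Take tetrahedra whose pairs of opposite edges have couplings $10,1,1$, and stack them in a column with a coupling $c$ between corresponding corners. Then $D_3=144c^2+504c-30$ vanishes at $c\approx0.06$, where $d_2>d_1^2$. This frustrated column has the same $d_1,d_2,d_3$ as an alternating chain.

(ii) Four coefficients are not enough without a sign condition. Give the chains a third-neighbor coupling $c_3$, and place them on a cubic lattice with transverse couplings $c$ and $c'$. To first order,
$$D_3=24xy\,(c_3+c+c'),\qquad D_4=xy(x+y)\,[104(c_3+c+c')+20c_3].$$
Let $x>y>0$. For each small $c$, the implicit function theorem provides $c_3$, $c'$ and two chain couplings that reproduce $d_1,\dots,d_4$ of $\mathcal A(x,y)$.

## V. Susceptibility

Section IV uses the high-temperature tail of $\chi$. The choice between isolated and coupled dimers can also be examined near the maximum, where the measurements are made.

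**Theorem 3.** *For every finite bipartite spin-½ antiferromagnet and every temperature,*
$$u\ \ge\ \frac1N\sum_i\frac4{3+e^{\beta\Lambda}-(e_2/\Lambda^2)\,(e^{\beta\Lambda}-1-\beta\Lambda)}, \tag{13}$$
*where $\Lambda$ and $e_2$ take their values at site $i$, and an uncoupled site contributes 1 to the sum.*

The bound is uniform in $N$ and passes to infinite networks. For equivalent sites it gives $u\ge4/(3+e^{\beta\Lambda})$. This is the Bleaney–Bowers formula [14] for dimers with the same Weiss temperature. Equality at a single temperature forces $e_2=0$, that is, isolated dimers.

*Proof.* Let $P_{ik}=\frac14-\mathbf S_i\cdot\mathbf S_k$ be the singlet projector, and put
$$A=\beta\sum_{i<k}J_{ik}P_{ik},\qquad B_i=\beta\sum_kJ_{ik}P_{ik},\qquad Z=\operatorname{Tr}e^A,\qquad Z_i=\operatorname{Tr}e^{A-B_i}.$$

We use the loop representation [15]. After a rotation of one sublattice by $\pi$ about the $y$ axis, $P_{ik}=\frac12\sum_{s,s'}|ss\rangle\langle s's'|$. The trace of a product $W$ of projectors is then a sum, with equal positive weights, over one sign $s_\ell$ for each closed loop $\ell$. In this sum $M=\sum_\ell\nu_\ell s_\ell$ with integers $\nu_\ell$, so
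$$\operatorname{Tr}(WM^2)=\operatorname{Tr}(W)\sum_\ell\nu_\ell^2 .$$
A site untouched by $W$ forms its own loop, with $\nu_\ell^2=1$. Keeping only these loops and summing the exponential series gives
$$\langle M^2\rangle\ge\sum_iZ_i/Z. \tag{14}$$

The operator $A-B_i$ acts trivially on spin $i$. The Golden–Thompson inequality $\operatorname{Tr}e^{X+Y}\le\operatorname{Tr}e^Xe^Y$ [16] therefore gives
$$Z\le\tfrac12Z_i\,\|\operatorname{Tr}_ie^{B_i}\|, \tag{15}$$
where $\operatorname{Tr}_i$ is the partial trace over spin $i$.

To evaluate the norm, consider the loop diagram of a product of projectors $P_{ik}$ with fixed $i$. Orient the line of $i$ downward and the lines of its neighbors upward. Every projector respects this orientation. After the line of $i$ is closed by the trace, each open line runs from bottom to top. The partial trace is thus a nonnegative multiple of a permutation of the neighbors.

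A nonnegative combination of permutations attains its norm on the fully polarized state. Summing over the two states of spin $i$, we get
$$\|\operatorname{Tr}_ie^{B_i}\|=1+\langle i|e^{\beta\mathcal L}|i\rangle,\qquad\mathcal L=\tfrac12\sum_kJ_{ik}\,(|i\rangle-|k\rangle)(\langle i|-\langle k|),$$
where $|k\rangle$ has a single reversed spin at $k$.

The spectral measure of $\mathcal L$ in $|i\rangle$ is supported in $[0,\Lambda]$. Its mean is $\Lambda/2$ and its second moment is $(\Lambda^2-e_2)/2$. For $0\le\omega\le\Lambda$,
$$e^{\beta\omega}\le1+\frac\omega\Lambda(e^{\beta\Lambda}-1)-\frac{\omega(\Lambda-\omega)}{\Lambda^2}(e^{\beta\Lambda}-1-\beta\Lambda),$$
because the second divided difference of the exponential at $0,\omega,\Lambda$ increases with $\omega$. Integrating this shows that $2\|\operatorname{Tr}_ie^{B_i}\|$ is at most the denominator in Eq. (13). Equations (14) and (15) complete the proof. ∎

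Theorem 3 shows that $\chi$ alone identifies isolated dimers among bipartite antiferromagnets, even with inequivalent sites. Suppose $u=4/(3+e^{\beta x})$ at all temperatures. The limit $\beta\to\infty$ of Eq. (13) forces $\Lambda\ge x$ at every site, while $d_1$ gives $\bar\Lambda=x$. Hence $\Lambda=x$ everywhere, and Eq. (13) forces $e_2=0$.

For equivalent sites, Eq. (13) and $e_2\ge J\lambda$ give a test that needs only one temperature:
$$\frac\lambda\Lambda\Big(1-\frac\lambda\Lambda\Big)\ \le\ \frac{e_2}{\Lambda^2}\ \le\ \frac{3+e^{\beta\Lambda}-4C/(T\chi)}{e^{\beta\Lambda}-1-\beta\Lambda}. \tag{16}$$
If the right side is below $1/4$, then $J\ge p_2/\Lambda>\Lambda/2$, and Eq. (16) is an upper bound on $\lambda$.

We now turn to CsV₂O₅. The three fits of Ref. [4] have $J=146$ K, with $J'/J=0,\ 0.11,\ 0.25$ and $g=1.77,\ 1.79,\ 1.81$.

(i) By Theorem 1(a), no other antiferromagnet on the V⁴⁺ sites that respects the crystal symmetry has exactly one of these three curves, apart from relabelings of the same chain. Their near coincidence reflects the limited temperature range and precision. The relabeling is a true ambiguity: $\chi$ does not say which crystallographic bond of the chain is the strong one, the point on which Refs. [4] and [6] differ.

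(ii) The ratio $d_2/d_1^2$ is independent of $g$. It equals $2$, $1.64$ and $1.36$ for the three fits, and lies between 1 and 2 for every $\mathcal A(x,y)$. The squared hoppings of Ref. [4] give couplings in the ratio $1:0.687:0.183:0.016$. The first two occur once per site and the others at least once. In these units $\Lambda>1.88$ and $p_2\le1.473+0.183(\Lambda-1.687)$, so $d_2/d_1^2<0.86$. For any Coulomb repulsion and any $g$, this parameter set differs from every isolated antiferromagnetic chain already at second order.

(iii) Equation (16) states what accuracy would settle the dimer question for a bipartite network. Suppose that at one temperature $\beta\Lambda$ is known to be within 1% of 2, and $T\chi/C$ to be within 1% of $4/(3+e^2)$. The right side of Eq. (16) is then below $0.056$, so $\lambda/\Lambda<0.06$ on every such lattice. The two chain fits have $\lambda/\Lambda=0.10$ and $0.20$.

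## VI. Conclusions

We have proved that the susceptibility of the spin-½ alternating Heisenberg chain is shared by no other antiferromagnet with equivalent sites, whatever its dimension, range or frustration. With the specific heat, the same holds among all periodic antiferromagnets. With the magnetization curves, it holds for equivalent sites and couplings of any sign. Equation (11) bounds the interchain exchange, and Eq. (16) the interdimer exchange, without a choice of lattice.

These results do not by themselves fix the couplings of CsV₂O₅. They assume isotropic, temperature-independent exchange and a subtracted impurity term. Determining $d_3$ and $d_4$ would also demand far better data than the existing fits provide. The more accessible step is an absolute measurement of the Curie constant and the Weiss temperature, which would allow Eq. (16) to be applied. It remains open whether $\chi$ alone identifies the chain when the sites are inequivalent, and whether Theorem 3 extends to frustrated networks.
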